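\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\vf}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE $R$-matrix valued Lax equation for elliptic Calogero-Inozemtsev}

\vspace{3mm}

{\LARGE system: a proof without addition formulae}

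\vspace{8mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Matushko, Mostovskii and Zotov that their $2n\times 2n$
$R$-matrix valued Lax pair describes the elliptic Calogero-Inozemtsev system with five arbitrary constants.
The proof uses neither the associative Yang-Baxter equations nor any addition formula for elliptic functions.
The difference between the two sides of the Lax equation is quasi-periodic in the positions of the particles.
A reflection symmetry forces its poles to cancel, and then it vanishes by Liouville's theorem.
The argument applies both to the Shibukawa-Ueno $R$-operator and to Baxter's 8-vertex $R$-matrix.
\end{abstract}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}

\paragraph{Calogero-Inozemtsev system.}
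The elliptic $n$-body system of ${\rm BC}_n$ type introduced by V.~Inozemtsev \cite{Inoz} has the Hamiltonian
$H=\frac12\sum_i p_i^2-U(q)$, where
\begin{equation}\label{U}
U(q)=g^2\sum_{i<j}\Big(\wp(q_i-q_j)+\wp(q_i+q_j)\Big)
+\frac12\sum_{i=1}^n\sum_{\al=0}^3\nu_\al^2\,\wp(q_i+\om_\al)\,.
\end{equation}
Here $\wp$ is the Weierstrass function of the lattice $\Lambda=\mZ+\tau\mZ$, the $\om_\al$ are the half-periods
(\ref{half}), and $g,\nu_0,\dots,\nu_3$ are any complex numbers. The equations of motion
\begin{equation}\label{eom}
\dot q=p\,,\qquad \dot p=\nabla U(q)
\end{equation}
have a $2n\times 2n$ Lax representation with spectral parameter due to K.~Takasaki \cite{Ta}, see also \cite{Ch}.
Like I.~Krichever's Lax pair in type ${\rm A}$ \cite{Kr}, it is built from the Kronecker function $\phi$.

\paragraph{$R$-matrix valued Lax pairs and Yang-Baxter equations.}
A.~Levin, M.~Olshanetsky and A.~Zotov \cite{LOZ} observed that in Krichever's pair $\phi$ may be replaced by a quantum
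$R$-matrix. The addition formula for $\phi$ is then replaced by the associative Yang-Baxter equation (AYBE) \cite{FK,Pol}.
M.~Matushko, A.~Mostovskii and A.~Zotov \cite{MMZ} extended Takasaki's pair in the same way, using the Shibukawa-Ueno
$R$-operators \cite{SU} and $K$-operators of Komori-Hikami type \cite{KH}. Their main result,
\cite[Theorem 5.1]{MMZ}, says that the extended pair again describes (\ref{eom}).

The proof in \cite{MMZ} first establishes a parametric version of An.~Kirillov's ${\rm B}$-type AYBEs \cite{Kir},
with four three-term relations and a four-term relation, together with unitarity relations.
These are differentiated, and the Lax equation is then checked block by block. For Baxter's $R$-matrix the
four-term relation requires a separate calculation. The later paper \cite{MMZ2} solves the same relations with the
Baxter-Belavin $R$-matrix. In type ${\rm A}$, O.~Chalykh and M.~Matushko \cite{ChM} derived the $R$-matrix valued pair
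from commuting Dunkl operators, and they announced a ${\rm BC}_n$ version.
The commutativity of their operators also rests on the AYBE.

\paragraph{Purpose of the paper.}
We prove the theorem of \cite{MMZ} using only the parity, the quasi-periodicity and the residue of $\phi$.
No quadratic relation between $R$-operators is needed, not even unitarity, and the blocks are not treated separately.
The Lax equation is viewed as an identity between meromorphic functions of $q$. Their poles lie on the mirrors of
affine reflections, and near a mirror the reflection symmetry alone cancels the unwanted singular terms.
This is Lemma \ref{lem}, a computation of three Laurent coefficients. Liouville's theorem completes the proof.

Two ingredients come from earlier work. Writing $\mL$ and $\mM$ as sums over reflections, and splitting off the terms
linear in momenta, follows A.~Bordner, E.~Corrigan and R.~Sasaki \cite{BCS}. They reduce the remaining condition to functional
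equations, one for each type of root subsystem of rank two. The idea of proving an operator identity by showing that its
coefficients are holomorphic and have nontrivial multipliers is taken from P.~Etingof and X.~Ma \cite{EM}.
They used it for the commutativity of the elliptic Dunkl operators of \cite{BFV}, and obtained holomorphy from the structure
of Cherednik algebras. Here holomorphy comes from Lemma \ref{lem}, which is applied to the Lax equation itself.

Section \ref{sec2} states the theorem and Section \ref{sec3} proves it. Section \ref{sec4} applies the same proof
to Baxter's $R$-matrix. All the properties of elliptic functions that we use are in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\texorpdfstring{$R$}{R}-matrix valued Lax pair}\label{sec2}

In this Section we recall the construction of \cite{MMZ}.

\subsection{\texorpdfstring{$R$}{R}-operators and \texorpdfstring{$K$}{K}-operators}

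The operators act on meromorphic functions of auxiliary variables $x_1,\dots,x_n$. Let $s_{ij}$ exchange $x_i$ and $x_j$,
and let $t_i$ change the sign of $x_i$. With the functions $\phi$ (\ref{phi}) and $v$ (\ref{v}), put
\begin{equation}\label{SU}
\begin{aligned}
R^z_{ij}(u)&=\phi(z,x_i-x_j)-\phi(u,x_i-x_j)\,s_{ij}\,,\\
\tilde R^z_{ij}(u)&=\phi(z,x_i+x_j)-\phi(u,x_i+x_j)\,s_{ij}t_it_j\,,\\
\tilde K^z_i(u)&=v(z,x_i)-v(u,x_i)\,t_i\,.
\end{aligned}
\end{equation}
Their derivatives with respect to $u$ are denoted by $F^z_{ij}(u)$, $\tilde F^z_{ij}(u)$ and $\tilde Y^z_i(u)$.

\subsection{The Lax pair and the theorem}

The Lax pair consists of the $2n\times 2n$ matrices
\begin{equation}\label{LM}
\mL(z)=\begin{pmatrix}\mL^{11}(z)&\mL^{12}(z)\\ -\mL^{12}(-z)&-\mL^{11}(-z)\end{pmatrix},\qquad
\mM(z)=\begin{pmatrix}\mM^{11}(z)&\mM^{12}(z)\\ \mM^{12}(-z)&\mM^{11}(-z)\end{pmatrix}+\mH\,1_{2n}\,.
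\end{equation}
The entries of the $n\times n$ blocks are, for $i\neq j$,
\begin{equation}\label{blocks}
\begin{aligned}
\mL^{11}_{ii}&=p_i\,,& \mL^{11}_{ij}&=gR^z_{ij}(q_i-q_j)\,,&
\mL^{12}_{ii}&=\tilde K^z_i(q_i)\,,& \mL^{12}_{ij}&=g\tilde R^z_{ij}(q_i+q_j)\,,\\
\mM^{11}_{ii}&=A_i\,,& \mM^{11}_{ij}&=gF^z_{ij}(q_i-q_j)\,,&
\mM^{12}_{ii}&=\tfrac12\tilde Y^z_i(q_i)\,,& \mM^{12}_{ij}&=g\tilde F^z_{ij}(q_i+q_j)\,,
\end{aligned}
\end{equation}
where
\begin{equation}\label{AH}
\begin{aligned}
A_i&=-g\sum_{k:\,k\neq i}\Big(F^0_{ik}(q_i-q_k)+\tilde F^0_{ik}(q_i+q_k)\Big)-\frac12\,\tilde Y^0_i(q_i)\,,\\
\mH&=g\sum_{j<k}\Big(F^0_{jk}(q_j-q_k)+\tilde F^0_{jk}(q_j+q_k)\Big)+\frac12\sum_{k}\tilde Y^0_k(q_k)\,.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{MMZ}}]\label{th}
For all $n$ and all $g,\nu_0,\dots,\nu_3\in\mC$, the equations of motion (\ref{eom}) imply the Lax equation
\begin{equation}\label{Lax}
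\dot\mL(z)=[\mL(z),\mM(z)]\,.
\end{equation}
Conversely, (\ref{Lax}) implies $\dot p=\nabla U$. It also implies $\dot q=p$, except in the free case $U\equiv0$,
where $\mL$ does not depend on $q$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem}\label{sec3}

We first rewrite the Lax pair so that its symmetries become visible. Then we cancel the poles and apply Liouville's theorem.

\subsection{The Lax pair as a sum over reflections}

Label the rows and columns by $a,b\in\{1,\dots,n,-1,\dots,-n\}$, and let $E_{ab}$ be the matrix units.
For any vector $\xi\in\mC^n$ put $\xi_{-i}=-\xi_i$ and $h(\xi)=\sum_a\xi_aE_{aa}$.

Let $W$ be the group of permutations of the labels with $w(-a)=-w(a)$. It acts on vectors by $(w\xi)_{w(a)}=\xi_a$,
and on functions of $x$ so that $wx_aw^{-1}=x_{w(a)}$. Its reflections are the elements $s_{ab}$, $a\neq b$,
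which exchange $a\leftrightarrow b$ and $-a\leftrightarrow-b$. Thus $s_{i,-j}=s_{ij}t_it_j$ for $i\neq j$, and
$s_{i,-i}=t_i$. We let $W$ act on the labels and on $x$ at the same time, by the operators
\[
\hat w=\sum_aE_{w(a),a}\,w\,,\qquad\text{so that}\qquad \hat w\,h(\xi)\,\hat w^{-1}=h(w\xi)\,.
\]

The hyperplanes $q_a-q_b=\mu$, where $a\neq b$ and $\mu\in\Lambda$, will be called {\it mirrors}.
Every operator below is a finite sum of elements of $W$ whose coefficients are matrix functions of $q$ and $x$.
Holomorphy and Laurent expansions refer to these coefficients as functions of $q$, with $x_a-x_b\notin\Lambda$ for $a\neq b$.

Define
\[
\begin{aligned}
c_{ab}&=g\phi(q_a-q_b,x_a-x_b)\,,& S_{ab}&=g\phi(z,x_a-x_b)\qquad (b\neq\pm a)\,,\\
c_{a,-a}&=v(q_a,x_a)\,,& S_{a,-a}&=v(z,x_a)\,,\qquad S_{aa}=0\,.
\end{aligned}
\]
The function $c_{ab}$ depends on $q$ only through $q_a-q_b$, which equals $2q_a$ for $b=-a$. Let $f_{ab}$ be its derivative
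with respect to this difference. Both $\phi$ and $v$ change sign when their two arguments do, so
$f_{ab}=f_{ba}=f_{-a,-b}$. Hence $f_{ab}$ depends only on the reflection $s=s_{ab}$, and we also write it as $f_s$. Then
\begin{equation}\label{refl}
\mL=h(p)+X+S\,,\qquad X=-\sum_{a\neq b}c_{ab}\,E_{aa}\,\hat s_{ab}\,,\qquad \mM=-\sum_{s}f_s\,\hat s\,,
\end{equation}
where the last sum is over all reflections in $W$.
Indeed, the off-diagonal entries of $\mL$ and $\mM$ given by (\ref{refl}) are $S_{ab}-c_{ab}s_{ab}$ and $-f_{ab}s_{ab}$.
They agree with (\ref{blocks}) for $a>0$, and with the lower blocks of (\ref{LM}) by parity.
The diagonal entry of $-\sum_sf_s\hat s$ at $a=\pm i$ collects the reflections that fix $i$. It equals $\mH+A_i$, because
$\mH=-\sum_sf_s\,s$ and $A_i$ cancels the terms of this sum that move $i$.

The matrix $S$ commutes with every $\hat w$, since $wS_{ab}w^{-1}=S_{w(a),w(b)}$.
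It also commutes with the scalar functions $f_s$, and it does not depend on $q$ or $p$. Therefore
\begin{equation}\label{S}
[S,\mM]=0\,,\qquad \dot S=0\,,
\end{equation}
and $S$ drops out of the Lax equation.

Put $D=h(\nabla U)$. For $\la\in\Lambda^n$ put $G_\la=\exp\big(-2\pi\imath\sum_i l(\la_i)x_i\big)$,
where $l(\mu)$ is the coefficient of $\tau$ in $\mu\in\Lambda$. Let $e_1,\dots,e_n$ be the standard basis of $\mC^n$.

\begin{proposition}\label{prop}
The matrices $X$, $\mM$, $D$ are holomorphic off the mirrors and have the following properties.
\begin{itemize}
\item[(i)] The diagonal of $X$ is zero. For $a\neq b$ the entry $X_{ab}$ is a function of $q_a-q_b$ with derivative $\mM_{ab}$.
Hence the derivative of $X$ along any $\xi\in\mC^n$ is $[h(\xi),\mM]$.
\item[(ii)] For $Z=X,\mM,D$, all $w\in W$ and all $\la\in\Lambda^n$,
\[
Z(wq)=\hat w\,Z(q)\,\hat w^{-1}\,,\qquad Z(q+\la)=G_\la\,Z(q)\,G_\la^{-1}\,.
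\]
\item[(iii)] Let $q^0$ lie on one of the following mirrors and on no other mirror (for $n=1$ the first row is absent):
\[
\begin{array}{c|c|c|c}
\text{mirror}&\xi&\rho&\kappa\\ \hline
\rule{0pt}{13pt}q_1=q_2&(e_1-e_2)/2&\hat s_{12}&g\\
\rule{0pt}{13pt}q_1=\om_\al&e_1&G_{2\om_\al e_1}\,\hat t_1&\nu_\al/2
\end{array}
\]
Then $\rho^2=1$, $\rho\,h(\xi)=-h(\xi)\rho$, and on the line $q=q^0+u\xi$
\[
\mM=\kappa\rho\,u^{-2}+O(1)\,,\qquad D=-4\kappa^2h(\xi)\,u^{-3}+O(1)\,.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Property (i) is the definition of $f_{ab}$.

For $D$, (ii) holds because $U$ is invariant under $W$ and $\Lambda^n$. For $X$ and $\mM$, conjugation by $\hat w$ only relabels the
terms in (\ref{refl}), which gives the first formula. Next,
\begin{equation}\label{Gw}
G_\la\,\hat w\,G_\la^{-1}=\exp\Big(-2\pi\imath\sum_{i=1}^n l(\la_i)\,(x_i-x_{w(i)})\Big)\,\hat w\,.
\end{equation}
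For $w=s_{ab}$ the sum in (\ref{Gw}) is $l(\la_a-\la_b)(x_a-x_b)$ if $b\neq-a$, and $2l(\la_a)x_a$ if $b=-a$.
By (\ref{phi2}) and (\ref{v2}), this is exactly the factor acquired by $c_{ab}$ and $f_{ab}$ under $q\mapsto q+\la$.

In (iii), the two relations for $\rho$ hold because $\hat t_1$ inverts $G_{2\om_\al e_1}$ and the reflection sends $\xi$ to $-\xi$.
Only one term of $\mM$ is singular at $q^0$. It is $-g\,\p_u\phi(u,x_1-x_2)\,\hat s_{12}$ in the first row and
$-\frac12\,\p_uv(\om_\al+u,x_1)\,\hat t_1$ in the second, and the residues (\ref{phi2}), (\ref{v2}) give the expansion of $\mM$.
The singular term of $D$ is $g^2\wp'(u)h(e_1-e_2)$ or $\frac12\nu_\al^2\wp'(u)h(e_1)$ respectively, and $\wp'(u)=-2u^{-3}+O(u)$.
\end{proof}

By (i) we have $\dot X=[h(\dot q),\mM]$. Together with (\ref{S}) this gives, along any curve in the phase space,
\begin{equation}\label{split}
\dot\mL-[\mL,\mM]=h(\dot p-\nabla U)+[h(\dot q-p),\mM]-\Delta\,,\qquad \Delta:=[X,\mM]-D\,.
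\end{equation}
So the task is to show that $\Delta=0$. Note that $\Delta$ inherits property (ii).

\subsection{Cancellation of poles}\label{sec32}

\begin{lemma}\label{lem}
Let $\eta,\rho$ be elements of an associative algebra with $\rho^2=1$ and $\rho\eta=-\eta\rho$, and let $\kappa\in\mC$.
Suppose that Laurent series $X(u)$, $M(u)$ with coefficients in this algebra satisfy
\[
\p_uX=[\eta,M]\,,\qquad M=\kappa\rho\,u^{-2}+O(1)\,,\qquad \rho X(u)\rho=X(-u)\,,\qquad \rho M(u)\rho=M(-u)\,.
\]
Then $[X,M]=-4\kappa^2\eta\,u^{-3}+O(1)$.
\end{lemma}

\begin{proof}
The constant terms $X_0$ and $M_0$ commute with $\rho$ by the last two conditions. Since $[\eta,\rho]=2\eta\rho$, the first two give
\[
M=\kappa\rho\,u^{-2}+M_0+O(u)\,,\qquad X=-2\kappa\,\eta\rho\,u^{-1}+X_0+[\eta,M_0]\,u+O(u^2)\,.
\]
Hence the coefficients of $u^{-3}$, $u^{-2}$ and $u^{-1}$ in $[X,M]$ are
\[
-2\kappa^2[\eta\rho,\rho]=-4\kappa^2\eta\,,\qquad \kappa[X_0,\rho]=0\,,\qquad
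\kappa\big[[\eta,M_0],\rho\big]-\kappa\big[[\eta,\rho],M_0\big]=\kappa\big[\eta,[M_0,\rho]\big]=0\,.
\]
\end{proof}

Apply the lemma on a line $q=q^0+u\xi$ from (iii), with $\eta=h(\xi)$. Its first two conditions are (i) and (iii).
The last two follow from (ii), because the reflection in the mirror, $q\mapsto s_{12}q$ or $q\mapsto t_1q+2\om_\al e_1$,
sends $u$ to $-u$ and acts on $X$ and $\mM$ as conjugation by $\rho$.
Thus $[X,\mM]$ and $D$ have the same singular part, and $\Delta$ has no pole along the mirrors listed in (iii).

Every mirror is the image of a listed one under some map $q\mapsto wq+\la$. By (ii), $\Delta$ has no pole along any mirror.
The intersections of distinct mirrors have codimension two, so {\it $\Delta$ is an entire function of $q$}.

\subsection{Liouville's theorem}\label{sec33}

By (\ref{refl}) we can write $\Delta=\sum_{w\in W}\Delta_w(q,x)\,\hat w$ with diagonal matrices $\Delta_w$.
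By (ii) and (\ref{Gw}), the entire function $\Delta_w$ is invariant under $q_i\mapsto q_i+1$, and it is multiplied by
$e^{-2\pi\imath(x_i-x_{w(i)})}$ under $q_i\mapsto q_i+\tau$. If $w\neq1$, choose $i$ with $w(i)\neq i$. Then $x_i-x_{w(i)}\notin\Lambda$,
and $\Delta_w=0$ by Lemma \ref{liou}. The remaining coefficient $\Delta_1$ is doubly periodic in every $q_i$.
Hence $\Delta$ is diagonal and does not depend on $q$.

\paragraph{The constant.}
By (i), the diagonal entries of $\Delta$ are derivatives:
\begin{equation}\label{const}
\Delta_{aa}=\sum_{b:\,b\neq a}\big(X_{ab}\mM_{ba}-\mM_{ab}X_{ba}\big)-\frac{\p U}{\p q_a}
=-\frac{\p}{\p q_a}\Big(U+\sum_{b:\,b\neq\pm a}X_{ab}X_{ba}+\frac12\,X_{a,-a}X_{-a,a}\Big)\,,
\end{equation}
where $\p/\p q_{-i}=-\p/\p q_i$. By (ii), the last bracket is invariant under $q_a\mapsto q_a+2$.
A constant derivative of a periodic function is zero. Therefore $\Delta=0$.

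\paragraph{The equations of motion.}
Now (\ref{split}) shows that (\ref{eom}) implies (\ref{Lax}). Conversely, the diagonal part of (\ref{Lax}) is $\dot p=\nabla U$,
and its off-diagonal part is $\big((\dot q-p)_a-(\dot q-p)_b\big)\mM_{ab}=0$.
By the remark after (\ref{v2}), $\mM_{i,-i}\neq0$ if some $\nu_\al\neq0$, and $\mM_{i,\pm j}\neq0$ for $j\neq i$ if $g\neq0$.
If $U\not\equiv0$, then some $\nu_\al\neq 0$, or $g\neq0$ and $n\geq2$. In either case $\dot q=p$.
Theorem \ref{th} is proved. \hfill$\scriptstyle\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of Baxter's 8-vertex \texorpdfstring{$R$}{R}-matrix}\label{sec4}

The same argument proves the matrix version of the theorem. Let $(\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_3)=(1,\sigma_3,\sigma_2,\sigma_1)$,
where $\sigma_k$ are the Pauli matrices. Then $\Sigma_\al\Sigma_\be\Sigma_\al=\ve_{\al\be}\Sigma_\be$ with the signs
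$\ve_{\al\be}$ from the Appendix. Write $\Sigma^{(i)}_\al$ for $\Sigma_\al$ acting in the $i$-th factor of $(\mC^2)^{\otimes n}$.
In the normalization of \cite[Section 6]{MMZ}, the $R$-matrix of \cite{Bax} and the $K$-matrix of \cite{IK,KH} are
\begin{equation}\label{Bax}
R^z_{ij}(u)=\tilde R^z_{ij}(u)=\frac12\sum_{\al=0}^3\vf_\al\Big(u,\frac z2\Big)\Sigma_\al^{(i)}\Sigma_\al^{(j)}\,,\qquad
\tilde K^z_i(u)=\sum_{\al=0}^3\nu_\al\,e^{-\pi\imath l_\al z}\,\vf_\al(u-\om_\al,z)\,\Sigma_\al^{(i)}\,.
\end{equation}

\begin{proposition}[{\cite[Proposition 6.2]{MMZ}}]
Theorem \ref{th} remains true when (\ref{SU}) is replaced by (\ref{Bax}), with (\ref{Lax}) understood as an identity in $z$.
\end{proposition}

\begin{proof}
For $\mu\in2\om_\al+2\Lambda$ put $\Sigma(\mu)=\Sigma_\al$, and let $P_{ij}=\frac12\sum_\al\Sigma_\al^{(i)}\Sigma_\al^{(j)}$
be the permutation of two factors. We have $R_{ij}=R_{ji}$, and (\ref{vf2}) gives term by term
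\begin{equation}\label{B1}
R^{-z}_{ij}(-u)=-R^z_{ij}(u)\,,\qquad \tilde K^{-z}_i(-u)=-\tilde K^z_i(u)\,,
\end{equation}
\begin{equation}\label{B2}
\begin{aligned}
R^z_{ij}(u+\mu)&=e^{-\pi\imath l(\mu)z}\,\Sigma^{(i)}(\mu)\,R^z_{ij}(u)\,\Sigma^{(i)}(\mu)\,,\\
\tilde K^z_i(u+\mu)&=e^{-2\pi\imath l(\mu)z}\,\Sigma^{(i)}(\mu)\,\tilde K^z_i(u)\,\Sigma^{(i)}(\mu)\,,
\end{aligned}
\end{equation}
\begin{equation}\label{B3}
R^z_{ij}(u)=P_{ij}\,u^{-1}+O(1)\,,\qquad
\tilde K^z_i(\om_\al+u)=\nu_\al\,e^{-\pi\imath l_\al z}\,\Sigma_\al^{(i)}\,u^{-1}+O(1)\,.
\end{equation}
The poles of $R^z$ and $\tilde K^z$ at $z=0$ have residues independent of $u$. So the $u$-derivatives of
(\ref{B1})--(\ref{B3}) hold at $z=0$ as well.

Put $S=0$ and $X=\mL-h(p)$. By (\ref{B1}),
\[
X_{ab}=gR^z_{|a|,|b|}(q_a-q_b)\quad(b\neq\pm a)\,,\qquad X_{a,-a}=\tilde K^z_{|a|}(q_a)\,,
\]
and property (i) of Proposition \ref{prop} holds. The entry $\mM_{aa}$ consists of the terms of $\mH$ that do not involve the index $|a|$,
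and $F^0$, $\tilde Y^0$ are even functions. Let $P_w$ permute the factors of $(\mC^2)^{\otimes n}$ as $w$ permutes the numbers $|a|$, and redefine
\[
\hat w=\sum_aE_{w(a),a}\otimes P_w\,,\qquad
G_\la=\sum_ae^{-\pi\imath l(\la_a)z}E_{aa}\otimes\Sigma(\la_1)\otimes\dots\otimes\Sigma(\la_n)\,.
\]
The first formula in (ii) is then a relabelling, and the second is (\ref{B2}).

For (iii), use the derivatives of (\ref{B3}). At $q_1=q_2$ the singular entries of $\mM$ are the four entries $\mM_{ab}$ with $s_{ab}=s_{12}$
and the entries $\mM_{aa}$ with $|a|>2$. Each has singular part $-gP_{12}u^{-2}$.
At $q_1=\om_\al$ the singular parts are $-\frac12\nu_\al e^{\mp\pi\imath l_\al z}\Sigma^{(1)}_\al u^{-2}$ for $\mM_{\pm1,\mp1}$, and
$-\frac12\nu_\al\Sigma^{(1)}_\al u^{-2}$ for $\mM_{aa}$ with $|a|>1$. Thus (iii) holds with $\kappa$ replaced by $-\kappa$.

Formula (\ref{split}) and Section \ref{sec32} use only (\ref{S}) and (i)--(iii), so $\Delta$ is entire.
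By (ii), $\Delta_{ab}$ is invariant under $q_i\mapsto q_i+2$. Under $q_i\mapsto q_i+2\tau$ it is multiplied by $e^{-2\pi\imath y}$,
where $y=z\big((e_i)_a-(e_i)_b\big)$. For $a\neq b$ and $i=|a|$ we have $y\in\{\pm z,\pm2z\}$.
Lemma \ref{liou} in the variable $q_i/2$ gives $\Delta_{ab}=0$ for generic $z$, and hence for all $z$.
The entries $\Delta_{aa}$ are doubly periodic in every $q_i$, hence constant.
The last two paragraphs of Section \ref{sec33} now apply without change.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec5}

In the Shibukawa-Ueno case the spectral parameter enters only through the matrix $S$, which drops out by (\ref{S}).
What remains is a Lax pair of the form considered in \cite{BCS}, with the variables $x$ in the role of spectral parameters.
One may replace $S$ by any matrix of functions of $x$ that commutes with all $\hat w$. In particular, the four constants
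in the first term of $\tilde K^z_i$ in (\ref{SU}) may be chosen independently of those in the second.
The same freedom was observed for the ${\rm BC}_n$ AYBEs in \cite{MMZ2}.

Our argument relies on quasi-periodicity, and it concerns the two elliptic Lax pairs of \cite{MMZ}.
It does not prove the ${\rm BC}_n$ AYBEs themselves, and it makes no claim about their other solutions.

\subsection*{Main notation}

{\small
\noindent
$i,j,k$ -- particle indices; $a,b$ -- signed labels of rows and columns; $\al,\be$ -- indices of half-periods;

\noindent
$h(\xi)$ -- the diagonal matrix with entries $\xi_a$, where $\xi_{-i}=-\xi_i$;

\noindent
$\hat w$, $G_\la$ -- the operators representing the symmetries $q\mapsto wq$ and $q\mapsto q+\la$;

\noindent
$X$, $S$ -- the parts of $\mL$ defined in (\ref{refl}); $D=h(\nabla U)$; $\Delta=[X,\mM]-D$;

\noindent
$l(\mu)$ -- the coefficient of $\tau$ in $\mu\in\Lambda$; $l_\al=l(2\om_\al)$.
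}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: elliptic functions}

\paragraph{Kronecker function.}
Let ${\rm Im}\,\tau>0$. The first Jacobi theta function $\vth$ is odd and entire, its zeros are simple and form the lattice $\Lambda$, and
$\vth(u+1)=-\vth(u)$, $\vth(u+\tau)=-e^{-\pi\imath\tau-2\pi\imath u}\vth(u)$. Hence the function
\begin{equation}\label{phi}
\phi(u,y)=\frac{\vth'(0)\,\vth(u+y)}{\vth(u)\,\vth(y)}=\phi(y,u)
\end{equation}
has poles only at $u\in\Lambda$ and $y\in\Lambda$. For $\mu\in\Lambda$ it satisfies
\begin{equation}\label{phi2}
\phi(-u,-y)=-\phi(u,y)\,,\qquad \phi(u+\mu,y)=e^{-2\pi\imath l(\mu)y}\phi(u,y)\,,\qquad \phi(u,y)=u^{-1}+O(1)\,.
\end{equation}
Moreover, $\phi(u,y)-u^{-1}-y^{-1}$ is holomorphic near $u=y=0$.

\paragraph{Functions $\vf_\al$ and $v$.}
The half-periods are
\begin{equation}\label{half}
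\om_0=0\,,\qquad \om_1=\frac12\,,\qquad \om_2=\frac{1+\tau}2\,,\qquad \om_3=\frac\tau2\,.
\end{equation}
Put $l_\al=l(2\om_\al)$ and $\vf_\al(u,y)=e^{\pi\imath l_\al u}\phi(u,y+\om_\al)$. In \cite{MMZ} this function is written as $\vf_\al(u,y+\om_\al)$.
Let $\ve_{\al\be}=-1$ if $\al$ and $\be$ are nonzero and distinct, and $\ve_{\al\be}=1$ otherwise. The matrix $\frac12(\ve_{\al\be})$ is its own inverse.
For $\mu\in2\om_\al+2\Lambda$ the number $l_\be\mu-2l(\mu)\om_\be$ is an integer, and it is odd exactly when $\ve_{\al\be}=-1$.
So for such $\mu$, (\ref{phi2}) gives
\begin{equation}\label{vf2}
\vf_\be(-u,-y)=-\vf_\be(u,y)\,,\quad \vf_\be(u+\mu,y)=\ve_{\al\be}\,e^{-2\pi\imath l(\mu)y}\vf_\be(u,y)\,,\quad
\vf_\be(u,y)=u^{-1}+O(1)\,.
\end{equation}
The function in (\ref{SU}), denoted by $v(u,y|\bar\nu)$ in \cite{MMZ}, is
\begin{equation}\label{v}
v(u,y)=\sum_{\be=0}^3\bar\nu_\be\,\vf_\be(2u,y)\,,\qquad \bar\nu_\be=\frac12\sum_{\al=0}^3\ve_{\be\al}\nu_\al\,.
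\end{equation}
Its poles in $u$ lie in $\frac12\Lambda$. By (\ref{vf2}) and $\frac12\sum_\be\ve_{\al\be}\bar\nu_\be=\nu_\al$, for $\mu\in\Lambda$ we have
\begin{equation}\label{v2}
\begin{gathered}
v(-u,-y)=-v(u,y)\,,\qquad v(u+\mu,y)=e^{-4\pi\imath l(\mu)y}\,v(u,y)\,,\\
v(\om_\al+u,y)=\nu_\al\,e^{-2\pi\imath l_\al y}\,u^{-1}+O(1)\,.
\end{gathered}
\end{equation}

We remark that for each $u\notin\Lambda$ the four functions $y\mapsto\p_u\vf_\al(u,y)$ are linearly independent. Indeed, at $y=\tau-\om_\al$
the function $\p_u\vf_\al$ has the nonzero residue $\p_ue^{\pi\imath(l_\al-2)u}$, while the other three are regular.

\paragraph{Entire quasi-periodic functions.}
We use Liouville's theorem in the following standard form.

\begin{lemma}\label{liou}
Let $\psi$ be entire, with $\psi(u+1)=\psi(u)$ and $\psi(u+\tau)=e^{-2\pi\imath y}\psi(u)$.
If $y\notin\Lambda$, then $\psi=0$. If $y=0$, then $\psi$ is constant.
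\end{lemma}

\begin{proof}
The coefficients of the Fourier series $\psi(u)=\sum_k\psi_ke^{2\pi\imath ku}$ satisfy
$\psi_k\big(e^{2\pi\imath k\tau}-e^{-2\pi\imath y}\big)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
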